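\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Id}{\operatorname{id}}

\begin{document}

\title{Algebra correspondence functors and finite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouc and Th\'evenaz characterized the correspondence functors of finite lattices as
the commutative algebra functors which are exponential and split, over a ground ring
without nontrivial idempotents. We give a short, self-contained proof of their theorem,
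by viewing each evaluation as an algebra of functions and letting correspondences act on points.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A correspondence functor is a linear representation of the category $\CC$ of finite sets and
correspondences. To each finite lattice $T$, Bouc and Th\'evenaz \cite{BT1} attached such a
functor $F_T$, and in \cite{BT2} they showed that it takes values in commutative algebras.
When the ground ring has no nontrivial idempotent, Theorem~7.4 of \cite{BT2} recognizes the
functors $F_T$ among all commutative algebra functors $A$ by two properties: $A$ turns disjoint
unions into tensor products, and its value $A(\bullet)$ at a point is a split algebra.
The purpose of this note is to give a simpler proof of that result, under the same
hypotheses (see Theorem~\ref{converse}).

The original proof, which is the only earlier one known to us, uses bilinear pairings of functors
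to build a comultiplication on $A(\bullet)$, establishes its properties, and translates them one
by one into lattice axioms. A product formula is then needed to show that the resulting isomorphisms
$F_T(X)\cong A(X)$ are natural (Theorem~3.3 and Lemmas~7.2, 7.5 and~7.6 of \cite{BT2}).
We reach the same lattice and the same isomorphism without these steps.
We regard $A(X)$ as the algebra of functions on a set $T^X$, so that correspondences act by maps of sets
(Section~\ref{Section:Algebra}). One identity, namely \eqref{union}, then does two jobs.
It exhibits $T$ as a quotient of a monoid of subsets, from which the semilattice axioms are inherited,
and it computes the action of every correspondence. Naturality reduces to the definitions of join
and meet (Section~\ref{Section:Lattices}).

The underlying ideas are classical. The isomorphism between the algebra of a semilattice and an algebra
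of functions appears in Solomon's work \cite{So}, and its compatibility with correspondences is a form of
the duality between $F_T$ and $F_{T^{op}}$ proved in \cite{BT1}.
The third step of our proof is a direct verification of the well-known fact that $\CC^{op}$ is the
algebraic theory of semilattices, in the sense of Lawvere \cite{La}; related statements are in
\cite[Appendix~A]{St} and \cite[Corollary~6]{WW}.
For exponential functors on additive categories, the passage to spectra is discussed by Touz\'e \cite{To}.
None of these results is assumed below.

In all that follows, $k$ is a commutative ring. Algebras are associative and unital, and their
homomorphisms preserve the unit.

\section{Correspondence functors}\label{Section:Basic}

\noindent
We first fix notation, following \cite{BT1,BT2}. For finite sets $X$ and $Y$, we write $\CC(Y,X)$ for
the set of subsets of $Y\times X$, called correspondences from $X$ to $Y$. They are the morphisms of
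$\CC$, the composite $VU$ consisting of the pairs $(z,x)$ such that $(z,y)\in V$ and $(y,x)\in U$ for
some~$y$. A \emph{correspondence functor} $M$ is a functor from $\CC$ to $k$-modules, and $M(U)(m)$ is
abbreviated to $Um$.

Let $\bullet$ be a one-element set. \emph{A subset $S$ of $X$ will be identified with the correspondence
$S\times\bullet\in\CC(X,\bullet)$.} Thus $S$ acts as a map $M(\bullet)\to M(X)$, and for
$U\in\CC(Y,X)$ the composite $US$ is a subset of $Y$. For instance,
\[
U\{x\}=\{\,y\in Y\mid (y,x)\in U\,\}\;.
\]

\begin{example}
Let $T$ be a finite lattice. The set $T^X$ of maps $X\to T$ is a lattice for the pointwise order.
We let $F_T(X)$ be the $k$-algebra of the monoid $(T^X,\vee)$. It has basis $T^X$, and its unit is the
least element $\hat0$ of $T^X$. The formula
\[
(U\varphi)(y)=\bigvee_{x\,:\,(y,x)\in U}\varphi(x)\,,\qquad U\in\CC(Y,X),\ \varphi\in T^X,
\]
makes $F_T$ a correspondence functor.
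\end{example}

For a finite set $I$, we denote by $\CO(I)$ the algebra of all functions $I\to k$, with pointwise
operations. The characteristic functions $e_i$ of the points $i\in I$ form a basis of it.

\section{Lattices}\label{Section:Lattices}

\noindent
In this section, we describe $F_T$ in terms of functions. For a finite lattice $T$, a correspondence
$U\in\CC(Y,X)$ and $\psi\in T^Y$, define $U^*\psi\in T^X$ by
\[
(U^*\psi)(x)=\bigwedge_{y\in U\{x\}}\psi(y)\;.
\]

\begin{lemma}\label{zeta}
Let $\zeta_X:F_T(X)\to\CO(T^X)$ be the linear map sending $\varphi\in T^X$ to the characteristic
function of $\{\psi\in T^X\mid\varphi\le\psi\}$.
\begin{enumerate}
\item $\zeta_X$ is an isomorphism of $k$-algebras.
\item $\zeta_Y(U\varphi)(\psi)=\zeta_X(\varphi)(U^*\psi)$ for all $U\in\CC(Y,X)$, $\varphi\in T^X$
and $\psi\in T^Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrix of $\zeta_X$ is unitriangular for any total order refining the order of $T^X$.
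Moreover $\zeta_X(\hat0)=1$, and $\zeta_X$ is multiplicative because $\varphi\vee\varphi'\le\psi$ if and
only if $\varphi\le\psi$ and $\varphi'\le\psi$.

(b) Both $U\varphi\le\psi$ and $\varphi\le U^*\psi$ say that $\varphi(x)\le\psi(y)$ for all $(y,x)\in U$.
\end{proof}

\section{Algebra functors}\label{Section:Algebra}

\noindent
We now state the three properties considered in Section~7 of \cite{BT2} and show that they
characterize the functors $F_T$.

\begin{definition}
A \emph{commutative algebra correspondence functor} is a functor $A$ from $\CC$ to commutative $k$-algebras.
\begin{enumerate}
\item $A$ has the \emph{exponential property} if $A(\emptyset)\cong k$ and if the map
\[
\widehat\mu_{X,Y}:A(X)\otimes_kA(Y)\longrightarrow A(X\sqcup Y)\,,\qquad
a\otimes b\mapsto (J_Xa)(J_Yb)
\]
is bijective for all finite sets $X$ and $Y$. Here $J_X\in\CC(X\sqcup Y,X)$ and $J_Y\in\CC(X\sqcup Y,Y)$
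are the graphs of the two inclusions.
\item $A$ has the \emph{splitting property} if the algebra $A(\bullet)$ is isomorphic to a product of
finitely many copies of $k$.
\end{enumerate}
\end{definition}

Whether it is read for modules or for algebras, the condition $A(\emptyset)\cong k$ means that the unit
map $k\to A(\emptyset)$ is bijective. Indeed, if $\{e\}$ is a basis, with $1=ce$ and $e^2=de$, then
$e=cde$, so $c$ is invertible.

\begin{proposition}
For every finite lattice $T$, the functor $F_T$ is a commutative algebra correspondence functor with the
exponential and splitting properties.
\end{proposition}

\begin{proof}
Correspondences act by algebra homomorphisms, since $U(\varphi\vee\varphi')=U\varphi\vee U\varphi'$ and
$U\hat0=\hat0$. We have $F_T(\emptyset)=k$, and $\widehat\mu_{X,Y}$ is given on bases by the canonical
bijection $T^X\times T^Y\to T^{X\sqcup Y}$. Finally $F_T(\bullet)\cong\CO(T)$ by Lemma~\ref{zeta}.
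\end{proof}

The converse is Theorem~7.4 of \cite{BT2}.

\begin{theorem}[Bouc--Th\'evenaz]\label{converse}
Suppose that $k$ has no idempotent other than $0$ and $1$. Let $A$ be a commutative algebra correspondence
functor with the exponential and splitting properties. Then $A$ is isomorphic, as an algebra
correspondence functor, to $F_T$ for some finite lattice $T$.
\end{theorem}

There is nothing to prove for the zero ring, so we assume from now on that $k\neq0$.
The hypothesis on $k$ enters only through the following standard fact.

\begin{lemma}\label{points}
For $k$ as above and a finite set $I$, every $k$-algebra homomorphism $\chi:\CO(I)\to k$ is the
evaluation at a unique point of $I$.
\end{lemma}

\begin{proof}
The $\chi(e_i)$ are orthogonal idempotents of $k$ with sum $1$, so one of them is $1$ and the others
are $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Using the splitting property, we identify $A(\bullet)$ with $\CO(T)$, where $T$ is a finite set.
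We also identify $T^\bullet$ with $T$.

\medskip\noindent
\textbf{Step 1. Each $A(X)$ is an algebra of functions.}
Since $A(X)$ is commutative, there is an algebra homomorphism
\[
m_X:\bigotimes_{x\in X}A(\bullet)\longrightarrow A(X)\,,\qquad
\bigotimes_{x\in X}a_x\mapsto\prod_{x\in X}\big(\{x\}a_x\big)\;.
\]
Here $m_\emptyset$ is the unit map and $m_{X\sqcup\bullet}=\widehat\mu_{X,\bullet}\circ(m_X\otimes\Id)$,
so $m_X$ is bijective, by the exponential property and induction on $|X|$.
Its source is $\CO(T^X)$, the tensor $\bigotimes_xa_x$ being the function
$\psi\mapsto\prod_xa_x(\psi(x))$. We identify $A(X)$ with $\CO(T^X)$ by means of $m_X$, so that
\begin{equation}\label{coordinate}
(\{x\}a)(\psi)=a(\psi(x))\,,\qquad a\in A(\bullet),\ x\in X,\ \psi\in T^X.
\end{equation}

\medskip\noindent
\textbf{Step 2. Correspondences act on points.}
Let $U\in\CC(Y,X)$ and $\psi\in T^Y$. The map $a\mapsto(Ua)(\psi)$ is an algebra homomorphism
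$\CO(T^X)\to k$. By Lemma~\ref{points}, there is a unique $\psi\cdot U\in T^X$ such that
\begin{equation}\label{action}
(Ua)(\psi)=a(\psi\cdot U)\qquad\text{for all } a\in A(X)\;.
\end{equation}
Uniqueness gives $(\psi\cdot U)\cdot V=\psi\cdot(UV)$ and, by \eqref{coordinate},
$\psi\cdot\{y\}=\psi(y)$. Hence
\begin{equation}\label{column}
(\psi\cdot U)(x)=\psi\cdot(U\{x\})\;.
\end{equation}

\medskip\noindent
\textbf{Step 3. Unions become meets.}
For $s,t\in T$, view $(s,t)$ as an element of $T^{\{1,2\}}$ and put
\[
s\wedge t:=(s,t)\cdot\{1,2\}\in T\;.
\]
Let $\psi\in T^Y$ and $S_1,S_2\subseteq Y$, and let $W\in\CC(Y,\{1,2\})$ be defined by $W\{i\}=S_i$.
Then $W\{1,2\}=S_1\cup S_2$, while $\psi\cdot W=(\psi\cdot S_1,\,\psi\cdot S_2)$ by \eqref{column}.
Therefore
\begin{equation}\label{union}
\psi\cdot(S_1\cup S_2)=(\psi\cdot S_1)\wedge(\psi\cdot S_2)\;.
\end{equation}
Moreover, the empty subset $\emptyset\in\CC(Y,\bullet)$ factors through the object $\emptyset$ of $\CC$,
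and $T^\emptyset$ is a single point. So the element $\hat1:=\psi\cdot\emptyset$ of $T$ depends neither
on $Y$ nor on $\psi$.

Take first $Y=T$ and $\psi=\Id_T$. The map $S\mapsto\Id_T\cdot\,S$ sends $\{t\}$ to $t$, $\cup$ to
$\wedge$, and $\emptyset$ to $\hat1$. Thus $(T,\wedge,\hat1)$ is a homomorphic image of the monoid of
subsets of $T$ under union, hence a commutative idempotent monoid. In other words, $T$ is a meet
semilattice with greatest element $\hat1$. Being finite, it is a lattice.

For arbitrary $Y$ and $\psi$, \eqref{union} now gives $\psi\cdot S=\bigwedge_{y\in S}\psi(y)$ for every
$S\subseteq Y$. By \eqref{column}, this means that $\psi\cdot U=U^*\psi$ for every $U\in\CC(Y,X)$.
By Lemma~\ref{zeta} and \eqref{action}, the algebra isomorphisms $\zeta_X:F_T(X)\to\CO(T^X)=A(X)$ satisfy
\[
\zeta_Y(U\varphi)(\psi)=\zeta_X(\varphi)(\psi\cdot U)=\big(U\zeta_X(\varphi)\big)(\psi)
\]
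for all $\varphi\in T^X$ and $\psi\in T^Y$. So they form an isomorphism of algebra correspondence
functors $F_T\cong A$.
\end{proof}

\begin{remark}\label{uniqueness}
The lattice is intrinsic to $A$. Its elements are the algebra homomorphisms $A(\bullet)\to k$, and
$s\wedge t=\chi\circ A(\{1,2\}\times\bullet)$, where $\chi:A(\{1,2\})\to k$ is the unique homomorphism
whose composites with the actions of $\{1\}$ and $\{2\}$ are $s$ and $t$.
For $A=F_L$, this returns the lattice $L$, by Lemmas~\ref{zeta} and~\ref{points}.
Hence $T$ is unique up to isomorphism.
\end{remark}

\begin{example}
Let $T$ be a chain with four elements and $T'$ the lattice of subsets of $\{1,2\}$.
The algebras $F_T(\bullet)$ and $F_{T'}(\bullet)$ are both isomorphic to $k^4$, but the algebra functors
$F_T$ and $F_{T'}$ are not isomorphic, by Remark~\ref{uniqueness}. So the statement in Remark~7.7 of
\cite{BT2} that $A(\bullet)$ determines $A$ has to be understood for $A(\bullet)$ together with its
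comultiplication.
\end{example}

\end{document}
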